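# The Leray–Trudinger inequality for an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subtract from the $n$-Dirichlet integral any nonnegative, locally integrable potential that leaves it weakly coercive. We characterize, away from the boundary, the bounded weights and the measures for which this Hardy difference satisfies a Trudinger–Moser inequality. The inequality holds, endpoint cases included, if and only if it holds on one family of regularized Green functions. We also give a formula for the best constant, and reduce the capacities that appear in it to a one-dimensional variational problem.

**Contents.** 1. Introduction. 2. Preliminary estimates. 3. Proof of the main result. 4. The best constant.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Write $n'=n/(n-1)$, $\omega=|\mathbb S^{n-1}|$, and $\langle f\rangle_B$ for the mean of $f$ over $B$. By the theorems of Trudinger [Tr] and Moser [M], $\int_\Omega e^{\alpha|u|^{n'}}dx$ is bounded on the set $\{u\in W_0^{1,n}(\Omega):\|\nabla u\|_n\le1\}$ exactly when $\alpha\le n\omega^{1/(n-1)}$.

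Given $0\le V\in L^1_{\rm loc}(\Omega)$, consider the Hardy difference and its unit ball,
$$
I_V[u]:=\int_\Omega|\nabla u|^n\,dx-\int_\Omega V|u|^n\,dx,\qquad
\mathcal I_V:=\{u\in{\rm Lip}_c(\Omega): I_V[u]\le1\}.
$$
Our standing assumption is that $V$ is *weakly coercive*: for each compact $K\subset\Omega$,
$$
\int_K|u|^n\,dx\le C_K I_V[u]\qquad\forall\,u\in{\rm Lip}_c(\Omega).\tag{1.1}
$$
We ask which exponential integrals are bounded on $\mathcal I_V$.

For some potentials Moser's inequality survives unchanged. In the plane this is so for constants below the first eigenvalue [AD] and for the boundary Hardy potential of the disc [WY]. Tintarev [Ti] extended both results to radial potentials satisfying a monotonicity condition and a Kato-type condition, and asked about general potentials.

For other potentials a weight is needed. Suppose $0\in\Omega$ and $\sup_\Omega|x|=1$. Put $X_1(t)=(1-\log t)^{-1}$ and $X_2=X_1\circ X_1$, and let $V_L=(1-1/n)^n|x|^{-n}X_1^n(|x|)$ be the Leray potential. Psaradakis and Spector [PS] showed that the unweighted inequality fails for every $\alpha>0$, and proved a weighted one. Mallick and Tintarev [MT] improved the weight. Di Blasio, Pisante and Psaradakis [dBPP] then found the optimal power of $X_2$:
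$$
\sup_{u\in\mathcal I_{V_L}}\int_\Omega e^{\alpha(|u|X_2^{1/n})^{n'}}dx<\infty\qquad\text{for small }\alpha>0.\tag{1.2}
$$
The sharp form of (1.2) is listed as open in [AGM]; see [SY] for related stability estimates. These results depend on the particular form of the potential. For general potentials, Das and Pinchover [DaP] characterize the remainders $\int W|u|^n$, up to multiplicative constants. Such constants cannot be lost in an exponent.

We treat all potentials at once. For a ball $B\Subset\Omega$, let $w_B$ be the minimal positive solution, constructed in §2.1, of
$$
-\Delta_nw-Vw^{n-1}=|B|^{-1}\mathbf 1_B\quad\text{in }\Omega .
$$
Define the *Moser function* of $B$ and its height by
$$
m_B:=\langle w_B\rangle_B^{-1/n}\,w_B,\qquad \Gamma(B):=\langle m_B\rangle_B=\sup_{u\in\mathcal I_V}\langle|u|\rangle_B .
$$
If $V=0$ and $\Omega$ is a ball concentric with $B$, then $m_B$ is Moser's truncated logarithm with a rounded top. In general it may be unbounded and have infinite Dirichlet integral.

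**Theorem 1.1.** *Let $V\ge0$ be weakly coercive, let $\beta:\Omega\to[0,M]$ be a Borel function, and let $\mu$ be a finite Borel measure on $\Omega$. Assume one of the following:*

*(a) $\mu$ is supported in a compact set $K\subset\Omega$;*

*(b) $\mathbb R^n\setminus\Omega$ is connected, and $V$ extends to a weakly coercive potential on a bounded domain containing $K:=\overline\Omega$.*

*Then*
$$
\sup_{16B\subset\Omega}\int e^{(\beta m_B)^{n'}}d\mu\ \le\ \sup_{u\in\mathcal I_V}\int e^{(\beta|u|)^{n'}}d\mu\ \le\ C\sup_{16B\subset\Omega}\int e^{(\beta m_B)^{n'}}d\mu ,\tag{1.3}
$$
*where $C$ depends only on $n,M,\Omega,K$ and the (extended) potential. Here $0\cdot\infty=0$.*

The exponent is the same in all three terms, so the criterion applies at the critical constant too. No symmetry or regularity is required of $V$, $\beta$ or $\mu$.

Our second theorem computes the critical constant. Fix a compact $K\subset\Omega$ and $R>0$ such that $U:=\{{\rm dist}(\cdot,K)<40R\}\Subset\Omega$. Put $B_t(x):=B(x,Re^{-t})$. For bounded measurable $\beta\ge0$ vanishing outside $K$, let
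$$
\alpha(V,\beta):=\sup\Big\{\alpha\ge0:\ \sup_{u\in\mathcal I_V}\int_\Omega e^{\alpha(\beta|u|)^{n'}}dx<\infty\Big\}.
$$
Let $\phi$ be the minimal positive solution of $-\Delta_n\phi-V\phi^{n-1}=g$, for any one nonzero $g\ge0$ that is bounded and compactly supported in $\Omega\setminus\overline U$. For vectors or scalars $a,b$ set
$$
\mathcal R(a,b):=|a+b|^n-|b|^n-n|b|^{n-2}a\cdot b .
$$
For $x\in K$ and $T\ge1$ define
$$
\Phi_x(t):=\min_{\overline{B_t(x)}}\phi,\qquad
\kappa_x(T):=\inf_v\ \omega\int_0^T\mathcal R(\Phi_xv',\Phi_x'v)\,dt,\qquad
\gamma_x(T):=\frac{\Phi_x(T)}{\kappa_x(T)^{1/n}}.\tag{1.4}
$$
The infimum is over nondecreasing Lipschitz $v$ with $v(0)=0$ and $v(T)=1$. For $n=2$ this gives $\gamma_x(T)^2=\frac1{2\pi}\Phi_x(T)^2\int_0^T\Phi_x^{-2}dt$.

**Theorem 1.2.** *Let $V\ge0$ be weakly coercive.*

*(i) For every $\beta$ as above,*
$$
\alpha(V,\beta)=\sup\Big\{\alpha\ge0:\ \sup_{x\in K,\,T\ge1}\int_{B_T(x)}e^{\alpha[\beta(y)\Gamma(B_T(x))]^{n'}}dy<\infty\Big\}.\tag{1.5}
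$$

*(ii) The ratio $\Gamma(B_T(x))/\gamma_x(T)$ lies between two positive constants for $x\in K$ and $T\ge1$. It tends to $1$, uniformly, as $\kappa_x(T)\to0$.*

Thus (1.5), with $\gamma$ in place of $\Gamma$, always decides whether a weight is admissible for some $\alpha>0$. It gives the exact constant whenever $\sup_{x\in K}\kappa_x(T)\to0$ as $T\to\infty$.

As an application we consider the Hardy potentials generated by superharmonic functions, as in [DeP]. These may have infinitely many poles, even a dense set of them. Put $\alpha_L:=(n-1)(2\omega)^{1/(n-1)}$.

**Corollary 1.3.** *(i) For every weakly coercive $V\geq0$ we have $\alpha(V,\phi^{-1/n}\mathbf 1_K)>0$.*

*(ii) For each $\alpha<\alpha_L$ there is $A=A(n,\alpha)$ with the following property. If $\psi\ge1$ is any $n$-superharmonic function in $\Omega$, then $V=(1-1/n)^n|\nabla\log\psi|^n$ is weakly coercive and*
$$
\sup_{u\in\mathcal I_V}\int_K\exp\Big(\frac{\alpha|u|^{n'}}{(A+\log\psi)^{1/(n-1)}}\Big)dx<\infty .
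$$

*(iii) Inequality (1.2) holds for $\alpha<\alpha_L$ and fails for $\alpha>\alpha_L$. In particular, $\alpha_L$ cannot be increased in (ii).*

Potentials that do not extend past $\partial\Omega$ are covered only for compactly supported $\mu$, so the global inequality of [WY] is not contained in our results. We also do not evaluate the test (1.3) for (1.2) at $\alpha=\alpha_L$.

The idea of comparing a near-extremal function with a truncated logarithm goes back to [M], where it follows a symmetrization. Symmetrization is not available here. Instead we locate two separated sets that each carry a fixed part of the exponential integral. Near-maximality prevents us from gaining much on one set at the expense of the other. This forces the function to be close to the Moser function of a ball separating them.

## 2. Preliminary estimates

**Notation.** Since $I_V[|u|]=I_V[u]$, we consider only $u\ge0$, extended by zero outside $\Omega$. For a positive function $\phi$ we write
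$$
E_\phi[v]:=\int_\Omega\mathcal R(\phi\nabla v,v\nabla\phi)\,dx .
$$

### 2.1. Lower estimates on $I_V[u]$

Let $\mathcal H$ be the Hessian of $|\cdot|^n$. It is continuous and homogeneous of degree $n-2$. Taylor's formula gives
$$
\mathcal R(a,b)=\int_0^1(1-\sigma)\mathcal H(b+\sigma a)[a,a]\,d\sigma\ \asymp\ |a|^2(|a|+|b|)^{n-2}.\tag{2.1}
$$
Distinguishing whether or not $|b|/|a|$ is small, we get for every $\delta\in(0,1)$
$$
(1-\delta)|a|^n-C_\delta|b|^n\le\mathcal R(a,b)\le(1+\delta)|a|^n+C_\delta\min\{|b|^n,|a||b|^{n-1}\}.\tag{2.2}
$$
For scalars $a,b\ge0$ we have $\mathcal R(a,b)=\sum_{j\ge2}\binom nja^jb^{n-j}$, which is nondecreasing in both variables.

For $k\ge2$ put $V_k=(1-1/k)\min\{V,k\}$ and $I_k=I_{V_k}$. Then $I_k\downarrow I_V$ on ${\rm Lip}_c(\Omega)$. On $W_0^{1,n}(\Omega)$ the functional $I_k$ is continuous, dominates $\frac1k\|\nabla u\|_n^n$, and satisfies (1.1).

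Let $g\ge0$ be bounded, compactly supported and nonzero. Starting from $w^0=0$, solve
$$
-\Delta_nw^{j+1}=V_k(w^j)^{n-1}+g,\qquad w^{j+1}\in W_0^{1,n}(\Omega).
$$
By comparison, the iterates increase in $j$ and in $k$. They satisfy $I_k[w^j]\le\int gw^j$, so they converge to a solution $w_k\in W_0^{1,n}(\Omega)$ of $-\Delta_nw_k-V_kw_k^{n-1}=g$. By standard regularity, $w_k$ is positive and $C^1$ in $\Omega$.

Since $I_k[w_k]=\int gw_k$, (1.1) bounds $w_k$ in $L^n_{\rm loc}$ uniformly in $k$. The increasing limit $w=\lim w_k$ is therefore $n$-superharmonic. This is the *minimal positive solution*. By the facts recalled in §2.2, $w_k\to w$ in $W^{1,q}_{\rm loc}$ for all $q<n$.

Testing the equation with $w_kv^n$ gives Picone's identity (see [AH]):
$$
I_k[w_kv]=E_{w_k}[v]+\int_\Omega g\,w_kv^n\,dx.\tag{2.3}
$$
It holds for Lipschitz $v\ge0$ that are constant outside a compact subset of $\Omega$. By Fatou's lemma, $\phi=w$ satisfies
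$$
E_\phi[u/\phi]\le I_V[u]\qquad\forall\,0\le u\in{\rm Lip}_c(\Omega).\tag{2.4}
$$

Take now $g=|B|^{-1}\mathbf 1_B$. Put $m_k=\langle w_k\rangle_B^{-1/n}w_k$ and $\Gamma_k=\langle m_k\rangle_B$, and let $\nu_k$ be the probability measure $m_kg\,dx/\Gamma_k$. Then (2.3) reads
$$
I_k[m_kz]=E_{m_k}[z]+\int z^n\,d\nu_k .\tag{2.5}
$$
In particular $I_k[m_k]=1$, and $\langle u\rangle_B\le\Gamma_kI_k[u]^{1/n}$ by Hölder's inequality.

A locally Lipschitz function in $W_0^{1,n}(\Omega)$ is a norm limit of functions in ${\rm Lip}_c(\Omega)$ that agree with it on any given compact set. As $I_V\le I_k$, any such function with $I_k\le1$ may be used as a competitor in our suprema over $\mathcal I_V$. Since $m_k\to m_B$ pointwise, we obtain the equality of the two expressions for $\Gamma(B)$, and also the left inequality in (1.3).

**Proposition 2.1.** *If $U\Subset\Omega$ and $0\le u\in\mathcal I_V$, then*
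$$
\int_U\frac{|\nabla u|^n}{(1+u)^{n'}}\,dx\le C.\tag{2.6}
$$
*In particular, $\|\nabla\log(\lambda+u)\|_{L^n(U)}\le C$ for all $\lambda\ge1$.*

**Proof.** Fix $g$ and a cutoff $\zeta$ equal to $1$ on $U$. Take $k$ so large that $I_k[u]\le2$, and write $w=w_k$, $v=u/w$. On ${\rm supp}\,\zeta$ we have $w\ge w_2\ge c$, and $u,w$ are bounded in $L^n$. By (2.1) and (2.3), $\int w^n|\nabla v|^n\le C$. The Caccioppoli inequality (2.9) below, with cutoff $\zeta(1+v)$, gives
$$
\int_U(1+v)^nw^{-n'}|\nabla w|^n\le C\int w^{n-n'}|\nabla(\zeta(1+v))|^n\le C .
$$
Finally, $(1+u)^{-n'}|\nabla u|^n\le Cw^n|\nabla v|^n+Cv^{n-n'}w^{-n'}|\nabla w|^n$. ∎

We shall repeatedly use *good spheres*. Let $B$ have radius $r$, let $0<a<b$, and put $B^*=\max\{1,b\}B$. For $f\in W^{1,n}(B^*)$ there is a concentric sphere $S$, with radius in $(ar,br)$, such that
$$
\sup_S|f-\langle f\rangle_B|\le C(n,a,b)\|\nabla f\|_{L^n(B^*)} .\tag{2.7}
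$$
This follows from Poincaré's inequality, Fubini's theorem and Morrey's inequality on $(n-1)$-dimensional spheres.

### 2.2. Estimates for $n$-superharmonic functions

We use the following standard facts; see [HKM, Chapters 3 and 7] and [KM]. Let $\phi\ge0$ be $n$-superharmonic.

- The truncations $\min\{\phi,\Lambda\}$ are weak supersolutions in $W^{1,n}_{\rm loc}$.
- If $B$ has radius $r$ and a fixed dilate of $B$ lies in the domain, then
$$
\langle\phi^p\rangle_B^{1/p}+r\langle|\nabla\phi|^q\rangle_B^{1/q}\le C\inf_B\phi\qquad(p<\infty,\ q<n).\tag{2.8}
$$
- If $\phi>0$, $b>1$ and $0\le\zeta\in{\rm Lip}_c$, then
$$
\int\zeta^n\phi^{-b}|\nabla\phi|^n\le C\int\phi^{n-b}|\nabla\zeta|^n.\tag{2.9}
$$
- A sequence of such functions bounded in $L^1_{\rm loc}$ has a subsequence that converges a.e., together with the gradients, to an $n$-superharmonic function. By (2.8) it converges in $W^{1,q}_{\rm loc}$ for $q<n$.

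Let now $\phi>0$ be $n$-superharmonic in $\Omega$, and let $x\in K$. Write $B_t=B_t(x)$, $\tau(y)=\log(R/|y-x|)$ and $\Phi(t)=\min_{\overline{B_t}}\phi$. Comparison with affine functions of $\tau$ shows that $\Phi$ is concave and nondecreasing on $[-1,\infty)$. Hence $\Phi'(t)\le\Phi(t)/(1+t)$. Also $\Phi(0)\le C$ and $\Phi'\le C$ on $[0,\infty)$, uniformly in $x$.

**Lemma 2.2.** *Let $t\ge1$, $P=\Phi(t-1)$ and $s=\Phi(t)-P$, so that $s\le P/t$. For $p<\infty$ and $q<n$,*
$$
\langle(\phi-P)^p\rangle_{B_t}^{1/p}+Re^{-t}\langle|\nabla\phi|^q\rangle_{B_t}^{1/q}\le Cs,\qquad
\int_{B_t}|\nabla\log\phi|^n\le C(s/P)^{1/2}.
$$

**Proof.** The first estimate is (2.8) for $\phi-P$ in $B_{t-1}$. For the second we may assume $s>0$. Put $f=\phi-P+s\le\phi$. By (2.8) and (2.9), $\int_{B_t}f^{-3/2}|\nabla f|^n\le Cs^{n-3/2}$. Now use $\phi^{-n}\le f^{-3/2}P^{3/2-n}$. ∎

The next lemma says that $\phi$ is nearly radial on the scales where $\Phi$ is nearly affine.

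**Lemma 2.3.** *Suppose $0<s\le\Phi'\le(1+\delta)s$ on $[t-3,t+4]$. Rescale $B_t\setminus B_{t+1}$ to unit size. As $\delta\to0$, the function*
$$
\frac{\phi-\Phi(t)}s-(\tau-t)
$$
*tends to zero in $W^{1,q}$ of this annulus, for each $q<n$, uniformly in $\phi,x,t,s$.*

**Proof.** Rescale so that $t=0$, and take any sequence with $\delta\to0$. A subsequence of the functions $f_i=(\phi_i-\Phi_i(0))/s_i$ converges in $W^{1,q}_{\rm loc}(B_{-3})$ to an $n$-superharmonic function $f\ge\min\{\tau,4\}$. We must show that $f=\tau$ on $\{-3<\tau<4\}$.

First, $\min_{\overline{B_0}}f=0$. Otherwise $f>\varepsilon>0$ on a slightly larger ball. There the subsolutions $(\varepsilon-f_i)_+$ tend to zero in $L^n$, hence uniformly on $\overline{B_0}$. This contradicts $\min_{\overline{B_0}}f_i=0$. So $f$ touches $\tau$ at a point of $\partial B_0$.

Suppose $f>\tau$ somewhere in $\{-3<\tau<4\}$. By lower semicontinuity, this happens at a boundary point of a smaller concentric annulus containing $\partial B_0$. In that annulus solve $\Delta_nh=0$, with continuous boundary data between $\tau$ and $f$ and not identically $\tau$. Then $\tau\le h\le f$, so $h-\tau$ has an interior zero. Since $h\in C^1$ and $\nabla\tau\neq0$, the difference $h-\tau$ solves a linear, locally uniformly elliptic equation. The strong maximum principle gives $h\equiv\tau$, a contradiction. ∎

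## 3. Proof of the main result

Let $\mathcal T$ be the supremum over Moser functions in (1.3). We may assume $\mathcal T<\infty$, and we note that $\mu(\Omega)\le\mathcal T$. In case (b), we take $U=\{{\rm dist}(\cdot,K)<40R\}$ compactly contained in the larger domain. Then (2.6) is available on $U$ in both cases.

### 3.1. Almost maximizing functions

The set $\{\beta=0\}$ contributes at most $\mathcal T$. By inner regularity, it suffices to prove the estimate when $\mu$ is supported in a compact subset of $\Omega\cap\{\beta\ge\varepsilon\}$, with a constant independent of this subset and of $\varepsilon$.

For small balls $B$ of radius $r$ centered in ${\rm supp}\,\mu$, truncated logarithms give $\Gamma(B)^{n'}\ge c\log(1/r)$. By (2.8), $m_B\ge c\Gamma(B)$ on $B$. Thus $\mathcal T<\infty$ implies $\mu(B)=O(r^\sigma)$ for some $\sigma>0$.

For such a measure, Adams' trace theorem [A] states that $\int e^{b|f|^{n'}}d\mu$ is bounded, for some $b>0$, on any bounded subset of $W^{1,n}(U)$. Taking $f=\log(1+u)$ and using Proposition 2.1, we see that $\mathcal I_V$ is bounded in every $L^p(\mu)$, $p<\infty$. We use this only qualitatively.

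For large $N$ put
$$
F[u]:=\Big(1+\frac{(\beta u)^{n'}}N\Big)^N,\qquad \mathcal S_N:=\sup_{0\le u\in\mathcal I_V}\int F[u]\,d\mu<\infty .
$$
It suffices to show that $\mathcal S_N\le C\mathcal T$. Choose $u\ge0$ with $I_V[u]<1$ and $\int F[u]\,d\mu\ge\mathcal S_N/2$. We consider only those $k$ for which $I_k[u]\le1$. Let $\pi$ be the probability measure proportional to $F[u]\mu$, and set
$$
\eta:=\frac{n'(\beta u)^{n'}}{1+(\beta u)^{n'}/N}.
$$
Since $\log F[\theta u]$ is convex in $\log\theta$, we have pointwise
$$
F[\theta u]\ge\theta^{\eta}F[u]\qquad(\theta>0).\tag{3.1}
$$
Consequently, every locally Lipschitz $0\le\tilde u\in W_0^{1,n}(\Omega)$ satisfies
$$
I_k[\tilde u]\le L\quad\Longrightarrow\quad\int_{\{\eta>0\}}\Big(\frac{\tilde u}{L^{1/n}u}\Big)^{\eta}d\pi\le2 .\tag{3.2}
$$

Let $H_0\ge1$ be a large constant, to be fixed below, and let $N\ge2H_0$. Where $\eta\le H_0$ we have $F[u]\le e^{2H_0}$. So if $\pi(\eta\le H_0)>1/4$, then $\mathcal S_N\le8e^{2H_0}\mu(\Omega)$ and we are done.

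Assume therefore that $\pi(\eta\le H_0)\le1/4$. Let $H>H_0$ be a median of $\eta$, so that both $\{\eta\ge H\}$ and $\{\eta\le H\}$ have $\pi$-measure at least $1/2$. From now on, constants depend only on the data listed in Theorem 1.1, and in particular not on $H_0$.

Let $r$ be the largest of the numbers $2^{-j}R$, $j\ge0$, such that every ball of radius $32r$ meets $\{\eta\ge H\}$ in $\pi$-measure at most $1/4$. It exists because $\mu(B)=O(r^\sigma)$. If $r<R$, some ball of radius $64r$ meets this set in measure greater than $1/4$. We cover its intersection with ${\rm supp}\,\mu$, or all of ${\rm supp}\,\mu$ if $r=R$, by boundedly many balls of radius $r$ centered in ${\rm supp}\,\mu$. One of these balls, $B$, satisfies
$$
\pi(A_1),\ \pi(A_2)\ge c,\qquad A_1:=\{\eta\ge H\}\cap B,\quad A_2:=\{\eta\ge H\}\setminus32B .\tag{3.3}
$$

### 3.2. Proof of Theorem 1.1

**Step 1: $16B\subset\Omega$ and $H\le C\Gamma(B)^{n'}$.**

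**Claim.** If $\lambda\ge1$, and $u\le\lambda$ on a sphere $S$ concentric with $B$ and of radius in $(r,32r)$, then $H\le C\lambda^{n'}$.

We may assume $H>n'(2M\lambda)^{n'}$, so that $u>2\lambda$ on $A_1$. Define the Lipschitz function
$$
\zeta=2\min\{1,(u/\lambda-1)_+\}-1\ \text{ inside }S,\qquad \zeta=-1\ \text{ outside }S .
$$
For $0<\delta\le1/2$ put $\chi_\pm=(1\pm\delta\zeta)^{1/n}$. Then $\chi_+^n=1+\delta$ on $A_1$ and $\chi_-^n=1+\delta$ on $A_2$.

Because $\chi_+^n+\chi_-^n=2$, the terms linear in $\nabla\chi_\pm$ cancel, as in the IMS localization formula:
$$
I_k[u\chi_+]+I_k[u\chi_-]=2I_k[u]+\sum_\pm\int\mathcal R(u\nabla\chi_\pm,\chi_\pm\nabla u).
$$
We have $u|\nabla\chi_\pm|\le C\delta|\nabla u|\mathbf 1_{U\cap\{u<2\lambda\}}$. By (2.1) and (2.6), the last sum is at most $C\delta^2\lambda^{n'}$. Take $\delta=c\lambda^{-n'}$ with $c$ small. Then $I_k[u\chi_\pm]\le1+\delta/2$ for one choice of sign, and (3.2), (3.3) give
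$$
\Big(\frac{1+\delta}{1+\delta/2}\Big)^{H/n}\le C .
$$
Thus $H\le C/\delta$, which proves the claim.

In case (a), $16B\subset\Omega$ automatically. In case (b), suppose that $16B\not\subset\Omega$. Then every concentric sphere of radius greater than $16r$ meets the connected unbounded set $\mathbb R^n\setminus\Omega$, on which $u=0$. By (2.7) applied to $\log(1+u)$, the claim applies with $\lambda\le C$. This gives $H\le C$, which is excluded by taking $H_0$ large.

Write $\Gamma=\Gamma(B)$. A cutoff function shows that $\Gamma\ge c(n)$. By Jensen's inequality, $\langle\log(1+u)\rangle_B\le\log(1+\Gamma)$. So (2.7) provides a sphere on which $u\le C\Gamma$, and the claim yields
$$
\Gamma^{-n'}\le C/H .\tag{3.4}
$$

**Step 2: the quotient of $u$ by the Moser function has energy $O(1/H)$.**

Take $k$ so large that $\Gamma_k\ge\Gamma/2$. Write $m=m_k$, $\nu=\nu_k$, $z=u/m$ and $E=E_m[z]$. By (2.5),
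$$
E+\int z^n\,d\nu\le1 .\tag{3.5}
$$
By (2.8), $m\ge c\Gamma$ on $4B$ and $\langle m^2\rangle_B\le C\Gamma^2$. Put $\rho=E^{1/n}/\Gamma\le C$. Then $\|\nabla z\|_{L^n(4B)}\le C\rho$. The Cauchy–Schwarz and Sobolev–Poincaré inequalities, together with (2.7), give a sphere $S$ of radius in $(2r,4r)$ such that
$$
\|z-\langle z\rangle_B\|_{L^n(\nu)}+\sup_S|z-\langle z\rangle_B|\le C\rho .\tag{3.6}
$$

Let $a=\max_Sz$. Define $z_1$ to be $\max\{z,a\}$ inside $S$ and $a$ outside. Define $z_2$ to be $a$ inside $S$ and $\max\{z,a\}$ outside. Then $mz_i\ge u$ on $A_i$, and $E_m[z_1]+E_m[z_2]\le E$. By (3.5) and (3.6), $\int z_i^n\,d\nu\le1-E+C\rho$. Hence, for one of the two indices,
$$
I_k[mz_i]\le1-E/2+C\rho .
$$
Now (3.2) and (3.3) force $E/2-C\rho\le C/H$. Young's inequality gives $C\rho\le E/4+C\Gamma^{-n'}$. Using (3.4), we conclude that
$$
E\le C/H,\qquad \rho\le C/H .\tag{3.7}
$$

**Step 3: amplifying the excess of $u$ over $m$.**

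Let $\tilde z=z+(z-1)_+$. By (2.1), $E_m[\tilde z]\le CE$. By (3.5) and (3.6), $\|(z-1)_+\|_{L^n(\nu)}\le C\rho$. Thus (2.5) and (3.7) give $I_k[m\tilde z]\le1+C/H$, and (3.2) yields
$$
\int_{\{H_0<\eta\le H\}}(\tilde z/z)^\eta\,d\pi\le C_1 .
$$
The domain of integration has $\pi$-measure at least $1/4$. By Chebyshev's inequality it contains a set $G$ with $\pi(G)\ge1/8$ on which $(\tilde z/z)^\eta\le8C_1$.

Fix $H_0$ so large that also $(3/2)^{H_0}>8C_1$. Then $z<2$ on $G$. For $1\le z\le2$ we have $\tilde z/z=2-1/z\ge\sqrt z$. Therefore $\max\{1,z\}^\eta\le(8C_1)^2$ on $G$. By (3.1),
$$
\int F[\min\{m_k,u\}]\,d\mu\ge(8C_1)^{-2}\int_GF[u]\,d\mu\ge c\,\mathcal S_N .
$$
The ball $B$ does not depend on $k$. Letting $k\to\infty$, dominated convergence gives $\mathcal T\ge c\,\mathcal S_N$. ∎

## 4. The best constant

### 4.1. Proof of Theorem 1.2(i)

Lemma 2.2, applied to $m_B$ with $B=B_T(x)$, gives $\Gamma(B)\le(1+C/T)\inf_Bm_B$. For bounded $T$, the heights $\Gamma(B)$ are bounded by (1.1). So the left inequality in (1.3) proves "$\le$" in (1.5).

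Conversely, suppose the integrals in (1.5) are bounded for $\alpha_2$, and let $\alpha<\alpha_1<\alpha_2$. By Hölder's inequality there is $\sigma>0$ with
$$
\int_{B_j(x)}e^{\alpha_1[\beta\Gamma(B_j(x))]^{n'}}dy\le Ce^{-\sigma j}.\tag{4.1}
$$
Let $0\le u\in\mathcal I_V$ and $f=\log(1+u)$, and fix a large integer $j_0$. For $x\in K$, let $j(x)$ be the least integer $j\ge j_0$ such that $\|\nabla f\|_{L^n(B_i(x))}\le i^{-2}$ for all integers $i\ge j$. It exists because $f$ is Lipschitz.

In $\{j(x)=j\}$ choose a maximal $Re^{-j}$-separated set $\{x_l\}$. If $j>j_0$, the balls $B_{j-1}(x_l)$ have bounded overlap, and on each of them $\int|\nabla f|^n\ge j^{-2n}$. By Proposition 2.1 there are at most $Cj^{2n}$ of them. For $j=j_0$ there are at most $C(j_0)$.

If $j(x)=j$ and $x\in B_j(x_l)$, Poincaré's inequality and a telescoping sum give
$$
f(x)\le\langle f\rangle_{B_j(x)}+C/j_0\le\langle f\rangle_{B_j(x_l)}+C'/j_0 .
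$$
By Jensen's inequality, $1+u(x)\le e^{C'/j_0}(1+\Gamma(B_j(x_l)))$. Since $\beta$ is bounded, for large $j_0$ we get $\alpha(\beta u)^{n'}\le\alpha_1[\beta\Gamma(B_j(x_l))]^{n'}+C$ at $x$. Summing (4.1),
$$
\int_Ke^{\alpha(\beta u)^{n'}}dx\le C\sum_jj^{2n}e^{-\sigma j}<\infty.\qquad∎
$$

### 4.2. A decomposition of scales, and the lower bound for $\Gamma$

Multiplying $\phi$ by a constant, we may assume $\phi\ge1$ on $U$. We drop the subscript $x$; all estimates are uniform in $x\in K$ and $T\ge1$. We call $\omega\int\mathcal R(\Phi v',\Phi'v)\,dt$ the *one-dimensional energy* of $v$. Hölder's inequality and the choice $v=\min\{t,1\}$ show that
$$
cT^{1-n}\le\kappa(T)\le C .\tag{4.2}
$$

Let $0<\vartheta\le\delta\le1/20$. Cut $[0,T]$ at the times where $\Phi$ crosses the levels $(1+\delta)^i$. Cut the $i$-th piece again whenever $\Phi'$ crosses a power of $1+\delta$, until $\Phi'$ falls below $(\vartheta(1+\delta)^{-i-1})^{4n}$. This divides the $i$-th piece into at most $C_\delta(1+i+\log(1/\vartheta))$ intervals.

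On each resulting interval $J$ we have $P\le\Phi\le(1+\delta)P$, where $P=P_J=\min_J\Phi$. Moreover $J$ is of one of two types:

- *regular:* $s\le\Phi'\le(1+\delta)s$ on $J$ for some $s>0$;
- *flat:* $\Phi'\le(\vartheta/P)^{4n}$ on $J$.

Each piece contains at most one flat interval. Therefore
$$
\sum_JP_J^{-1}\le C_\delta\log(1/\vartheta),\qquad\sum_{J\ \rm flat}P_J^{-1}\le C_\delta .\tag{4.3}
$$
Call $J$ *long* if $|J|\ge1/\delta$. On a long regular interval, $s\le\delta^2P$. Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in everything else.

We now prove the lower bound. Let $\tilde v\ge0$ be a Lipschitz function of $\tau$, zero for $\tau\le0$ and constant for $\tau\ge T$. Since $g=0$ on $U$, (2.3) gives $I_V[w_k\tilde v]\le E_{w_k}[\tilde v]$. By (2.1) and the convergence of $w_k$, the right side tends to $E_\phi[\tilde v]$. Hence
$$
\Gamma(B_T)\ge\Phi(T)\,\tilde v(T)\,E_\phi[\tilde v]^{-1/n}.\tag{4.4}
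$$
The choice $\tilde v=\min\{\tau_+,1\}$ gives $\Gamma(B_T)\ge c\Phi(T)$. This suffices when $\kappa=\kappa(T)$ is bounded below.

Suppose now $\kappa\le\delta$. Use the decomposition with $\vartheta=\kappa$, and take $v$ as in (1.4) with energy at most $(1+\delta)\kappa$. In each long interval select a maximal string of unit steps at distance at least $5$ from its ends. Let $\tilde v$ start from $0$, be affine with the same increment as $v$ on each selected step, and be constant elsewhere.

The unselected part of each $J$ has length at most $1/\delta$. On it $v$ increases by at most $C_\delta\kappa^{1/n}/P_J$, by Hölder's inequality. So (4.3) gives
$$
\tilde v(T)\ge1-C_\delta\kappa^{1/n}\log(1/\kappa).
$$

Consider a selected step with increment $d$. Let $\tilde a\le a$ be the initial values of $\tilde v$ and $v$ on it.

If $J$ is regular, Lemma 2.3 shows that on the rescaled annulus $\phi/P\to1$ in every $L^p$, and $\nabla\phi/s\to\nabla\tau$ in $L^q$ for $q<n$. Also $|s\tilde v-s\tilde a|\le\delta Pd$. By the integral formula (2.1), this annulus contributes
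$$
(1+o(1))\,\omega\,\mathcal R(Pd,s\tilde a)\le(1+o(1))\,\omega\,\mathcal R(Pd,sa)
$$
to $E_\phi[\tilde v]$. By Jensen's inequality, this is at most $1+o(1)$ times the one-dimensional energy of $v$ on the step.

If $J$ is flat, (2.2) and Lemma 2.2 bound the contribution by $(1+o(1))\omega P^nd^n+C_\delta\kappa^2d$. Again $\omega P^nd^n$ is at most the energy of $v$ on the step.

Altogether $E_\phi[\tilde v]\le(1+o(1))\kappa+C_\delta\kappa^2$. We insert this in (4.4), let $\kappa\to0$, and then let $\delta\to0$. This gives $\liminf\Gamma(B_T)/\gamma(T)\ge1$. Together with the case where $\kappa$ is bounded below, it also gives $\Gamma(B_T)\ge c\gamma(T)$.

### 4.3. The upper bound for $\Gamma$

The following proposition completes the proof of Theorem 1.2. It does not require $\phi$ to be a minimal solution.

**Proposition 4.1.** *Let $\phi>0$ be $n$-superharmonic and satisfy (2.4), and define $\kappa,\gamma$ by (1.4). Then $\Gamma(B_T)\le C\gamma(T)$. Moreover $\limsup\Gamma(B_T)/\gamma(T)\le1$ as $\kappa(T)\to0$, uniformly in $x\in K$.*

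**Proof.** Let $0\le u\in\mathcal I_V$, $v=u/\phi\in W^{1,n}_{\rm loc}$ and $v_t=\langle v\rangle_{B_t}$. Then $E_\phi[v]\le1$, $v_0\le C$ and $\|\nabla v\|_{L^n(B_t)}\le C/\Phi(t)$. Put $Z=v_T$. By Lemma 2.2 and Poincaré's inequality,
$$
\langle u\rangle_{B_T}\le(1+C/T)\Phi(T)Z+C .
$$
In view of (4.2), it suffices to prove that for each $\varepsilon>0$ there is $Z_\varepsilon$ such that
$$
Z\ge Z_\varepsilon\quad\Longrightarrow\quad\kappa(T)Z^n\le1+\varepsilon.\tag{4.5}
$$

Use the decomposition with $\vartheta=Z^{-n}$. For a long interval $J=[t_-,t_+]$, choose by (2.7) good spheres $S_-\subset\{t_-+5<\tau<t_-+6\}$ and $S_+\subset\{t_+-7<\tau<t_+-6\}$. Put
$$
a_J=\min\{Z,\sup_{S_-}v\},\qquad b_J=\min\{Z,\inf_{S_+}v\}.
$$
For the other intervals put $a_J=b_J=\min\{Z,v_{t_-}\}$. In both cases,
$$
|a_J-\min\{Z,v_{t_-}\}|+|b_J-\min\{Z,v_{t_+}\}|\le C_\delta/P_J .\tag{4.6}
$$

Suppose $a=a_J<b=b_J$. Let $D$ be the shell between $S_-$ and $S_+$, and let $E_J$ be its contribution to $E_\phi[v]$. Let $\hat v$ equal $a$ outside $S_-$, $b$ inside $S_+$, and $\min\{b,\max\{a,v\}\}$ in $D$. Then $\hat v\in W^{1,n}_{\rm loc}$ and $E_\phi[\hat v]\le E_J$.

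**Claim.** There is an increasing Lipschitz function $p_J$ on $J$, going from $a$ to $b$, whose one-dimensional energy is at most $(1+o(1))E_J$, plus $C_\delta\vartheta/P_J$ if $J$ is flat.

*Flat intervals.* We use $\phi\ge P$, the homogeneity of $\mathcal R$, (2.2) and Lemma 2.2:
$$
E_J\ge P^n\int_D\big[(1-\delta)|\nabla\hat v|^n-C_\delta Z^n|\nabla\log\phi|^n\big]\ge(1-\delta)\frac{\omega P^n(b-a)^n}{|J|^{n-1}}-\frac{C_\delta\vartheta}P .
$$
By the upper bound in (2.2), the affine function $p_J$ has the required energy.

*Regular intervals.* For $h>0$ and $\xi\in[a,b]$, the equation
$$
y\,\partial_y\big[\mathcal R(Py,s\xi)\big]-\mathcal R(Py,s\xi)=h
$$
has a unique root $y=y(\xi)>0$. This root increases continuously from $0$ to $\infty$ with $h$. Choose $h$ so that $\int_a^bd\xi/y(\xi)=|J|$, and let $p_J'=y(p_J)$ with $p_J(t_-)=a$.

Let $\Theta(\xi)>0$ be the value of $\partial_y[\mathcal R(Py,s\xi)]$ at the root, and put $\Xi(\xi)=\int_a^\xi\Theta$. By convexity,
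$$
\mathcal R(Py,s\xi)\ge\Theta(\xi)y-h\qquad(y\ge0),\tag{4.7}
$$
with equality at the root. Since $y\,\partial_y\mathcal R\le n\mathcal R$, we obtain
$$
e:=\int_J\mathcal R(Pp_J',sp_J)\,dt=\Xi(b)-h|J|,\qquad h|J|\le(n-1)e .\tag{4.8}
$$
The one-dimensional energy of $p_J$ is at most $(1+\delta)^n\omega e$.

For vectors $a_1$ and $b_1\ne0$ we have $\mathcal R(a_1,b_1)\ge\mathcal R((a_1\cdot b_1)_+/|b_1|,|b_1|)$. Put $\Lambda=\Phi(t_+)$, $\tilde\phi=\min\{\phi,\Lambda\}$ and $Y=|\nabla\tilde\phi|^{n-2}\nabla\tilde\phi$. Homogeneity and (4.7) give
$$
E_J\ge s^{1-n}\int Y\cdot\nabla\Xi(\hat v)-hs^{-n}\int_D|\nabla\tilde\phi|^n .\tag{4.9}
$$

Let $\zeta_-$ and $\zeta_+$ rise affinely in $\tau$ from $0$ to $1$, on $[t_-+4,t_-+5]$ and on $[t_+-6,t_+-5]$ respectively. By Lemma 2.3, the set $\{\phi\ge\Lambda\}$ has relative measure $o(1)$ in both annuli, and
$$
\int Y\cdot\nabla\zeta_+=(1+o(1))\omega s^{n-1},\qquad\int|Y||\nabla\zeta_-|=(1+o(1))\omega s^{n-1}.
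$$
Test $-\Delta_n\tilde\phi\ge0$ with the nonnegative functions $\Xi(\hat v)-\Xi(b)\zeta_+$ and $\zeta_-(\Lambda-\tilde\phi)$. This gives
$$
\int Y\cdot\nabla\Xi(\hat v)\ge(1-o(1))\,\omega s^{n-1}\Xi(b),
$$
$$
\int_D|\nabla\tilde\phi|^n\le(\Lambda-P)\int|Y||\nabla\zeta_-|\le(1+o(1))\,\omega s^n|J| .
$$
With (4.8) and (4.9), we get $E_J\ge(1-o(1))\omega e$. The claim is proved.

It remains to join the profiles. Number the intervals in order, put $b_0=0$, and set $G_i=\sum_{j\le i}(a_j-b_{j-1})_+$. By (4.3) and (4.6), $G_i\le C_\delta\log Z$. Define $p$ successively, starting from $p(0)=0$. On $J_i=[t_-,t_+]$ put $p=\max\{p(t_-),\,p_{J_i}-G_i\}$ if $a_i<b_i$, and keep $p$ constant otherwise.

By induction, $p(t_-)\ge a_i-G_i$ and $p(t_+)\ge b_i-G_i$. So $p$ is Lipschitz and nondecreasing, and $p(T)\ge Z-C_\delta\log Z$. Lowering a profile does not increase its energy, and the shells are disjoint. Therefore
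$$
\kappa(T)(Z-C_\delta\log Z)^n\le1+o(1)+C_\delta Z^{-n}.
$$
Choosing first $\delta$ small and then $Z_\varepsilon$ large proves (4.5). ∎

### 4.4. Proof of Corollary 1.3

**(i)** Since $\mathcal R(a,b)\ge a^n$ for $a,b\ge0$, Hölder's inequality gives $\gamma(T)^{n'}\le C\Phi(T)^{n'}\int_0^T\Phi^{-n'}dt$. By concavity, $\Phi(t)\ge\max\{1,t\Phi(T)/T\}$, so the integral is at most $nT/\Phi(T)$. Thus $(\phi^{-1/n}\gamma(T))^{n'}\le CT$ on $B_T$, and Theorem 1.2 applies.

**(ii)** Write $\theta=1-1/n$ and $\phi=\psi^\theta$, which is $n$-superharmonic. By (2.9), $V\in L^1_{\rm loc}$. Put $X=|\nabla\log\psi|^{n-2}\nabla\log\psi$. Testing $-\Delta_n\psi\ge0$ with $u^n\psi^{1-n}$, first for truncations of $\psi$, gives
$$
\int X\cdot\nabla u^n\ge(n-1)\int|\nabla\log\psi|^nu^n .
$$
It follows that
$$
\int|\nabla u|^n-E_\phi[u/\phi]=\theta^{n-1}\int\big[X\cdot\nabla u^n-(n-1)\theta|\nabla\log\psi|^nu^n\big]\ge\int Vu^n ,
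$$
which is (2.4). As $\phi\ge1$, the Hardy difference controls $u/\phi$ in $W_0^{1,n}(\Omega)$. Since $\phi\in L^{2n}_{\rm loc}$, (1.1) follows.

We have $\Phi=\Psi^\theta$, where $\Psi(t)=\min_{\overline{B_t}}\psi$ is concave and $\Psi(t)\le C(1+t)$. The choice $v=\log(1+t)/\log(1+T)$ shows that $\kappa(T)\le C/\log(1+T)$. So $\kappa(T)\to0$ uniformly on $K$.

Let $v$ be admissible in (1.4), with energy $\omega e$. Fix $\varepsilon\in(0,1)$ and put $\sigma=(1-\varepsilon)\Psi(T)/T$. Choose $t_1\in[0,T]$ with $\Psi'>\sigma$ before $t_1$ and $\Psi'\le\sigma$ after it. Then $\Psi(t_1)\ge\varepsilon\Psi(T)$.

On $[0,t_1]$ we keep only the term of $\mathcal R$ that is quadratic in $v'$. It equals $2\theta^{n-1}\Psi(\Psi')^{n-2}|(v^{n/2})'|^2$. By the Cauchy–Schwarz inequality,
$$
v(t_1)^n\le\frac e{2\theta^{n-1}}\int_0^{t_1}\frac{dt}{\Psi(\Psi')^{n-2}}\le\frac{e\log\Psi(T)}{2(\theta\sigma)^{n-1}} .
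$$
On $[t_1,T]$ we keep the term $\Psi^{n-1}(v')^n$, and get $1-v(t_1)\le e^{1/n}(T/\varepsilon\Psi(T))^{\theta}$. Adding the two estimates,
$$
\gamma(T)^n\le\frac{T^{n-1}}\omega\bigg[\Big(\frac{\log\Psi(T)}{2\theta^{n-1}(1-\varepsilon)^{n-1}}\Big)^{1/n}+\varepsilon^{-\theta}\bigg]^n .
$$
Note that $2\theta^{n-1}\omega=(\alpha_L/n)^{n-1}$. Given $\alpha<\alpha_1<\alpha_L$, we can therefore choose $\varepsilon$ and then $A$ so that
$$
\alpha_1\gamma(T)^{n'}\le nT\,(A+\log\Psi(T))^{1/(n-1)}.
$$
On $B_T$ we have $\psi\ge\Psi(T)$, and $|B_T|=Ce^{-nT}$. Proposition 4.1 and (1.5) now give (ii).

**(iii)** Let $\psi=\log(e/|x|)$, so that $X_2=(1+\log\psi)^{-1}$. Applying (ii) to $4\psi$ on $B(0,2)$, we bound the integral in (1.2) over a small ball about the origin, for any $\alpha<\alpha_L$.

On the rest of $\overline\Omega$ the function $\phi$ is smooth. For $R$ small we have $\Phi(T)\le(1+\varepsilon)\Phi(0)$, and hence $\gamma(T)^n\le(1+\varepsilon)^nT^{n-1}/\omega$. Proposition 4.1 and (1.5) bound this part of the integral for every $\alpha<n\omega^{1/(n-1)}$. This suffices, because $X_2\le1$ and $2\theta^{n-1}\le1$.

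For sharpness, take $0\le f\in{\rm Lip}_c(0,\infty)$ with $f(1)=1$. Put $u_L=\psi^\theta f(L^{-1}\log\psi)$, which is supported in $\Omega\setminus\{0\}$ for large $L$. In the variable $\log\psi$ one computes
$$
L\,I_{V_L}[u_L]=\omega L^2\int_0^\infty\mathcal R(f'/L,\theta f)\,dt\ \longrightarrow\ 2\theta^{n-1}\omega\,d_f,\qquad d_f:=\int_0^\infty|(f^{n/2})'|^2dt ,
$$
as $L\to\infty$. The number $d_f$ can be taken arbitrarily close to $1$.

Normalize $u_L$ so that $I_{V_L}[u_L]=1$. On the annulus $\{e^L<\psi<e^L+1\}$, the exponent in (1.2) equals $(\alpha/\alpha_L)\,d_f^{-1/(n-1)}\,ne^L$, up to a factor tending to $1$. This annulus has volume $c\exp(-ne^L)$. Hence the integrals are unbounded when $\alpha>\alpha_L$. ∎

## References

[A] D. R. Adams, *Traces of potentials. II*, Indiana Univ. Math. J. 22 (1973).

[AD] Adimurthi, O. Druet, *Blow-up analysis in dimension 2 and a sharp form of Trudinger–Moser inequality*, Comm. Partial Differential Equations 29 (2004).

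[AGM] Adimurthi, S. Ghosh, A. Mallick, *Leray–Trudinger type exponential integrability in log-weighted Sobolev spaces*, arXiv:2604.06853.

[AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the $p$-Laplacian and applications*, Nonlinear Anal. 32 (1998).

[DaP] U. Das, Y. Pinchover, *The space of Hardy-weights for quasilinear equations: Maz'ya-type characterization and sufficient conditions for existence of minimizers*, arXiv:2202.12324.

[DeP] B. Devyver, Y. Pinchover, *Optimal $L^p$ Hardy inequalities*, arXiv:1312.6235.

[dBPP] G. di Blasio, G. Pisante, G. Psaradakis, *The optimal Leray–Trudinger inequality*, arXiv:2208.05430.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[KM] T. Kilpeläinen, J. Malý, *Degenerate elliptic equations with measure data and nonlinear potentials*, Ann. Scuola Norm. Sup. Pisa 19 (1992).

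[MT] A. Mallick, C. Tintarev, *An improved Leray–Trudinger inequality*, arXiv:1601.03194.

[M] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).

[PS] G. Psaradakis, D. Spector, *A Leray–Trudinger inequality*, J. Funct. Anal. 269 (2015).

[SY] Y. Shaimerdenov, N. Yessirkegenov, *Sharp exponential stability for the critical Hardy inequality*, arXiv:2612.45791.

[Ti] C. Tintarev, *Trudinger–Moser inequality with remainder terms*, J. Funct. Anal. 266 (2014).

[Tr] N. S. Trudinger, *On imbeddings into Orlicz spaces and some applications*, J. Math. Mech. 17 (1967).

[WY] G. Wang, D. Ye, *A Hardy–Moser–Trudinger inequality*, Adv. Math. 230 (2012).
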